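\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\RO}{RO}
\newcommand{\FA}{\mathrm{FA}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\cc}{\aleph_2\mbox{-c.c.}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bP}{\mathbb P}
\newcommand{\restr}{\mathbin{\upharpoonright}}
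\newcommand{\sub}{\subseteq}

\title[Selectors and a proper forcing axiom failure]{Selectors modulo clubs, $\aleph_1$-centered forcing, and a proper forcing axiom failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in $\ZFC$ that there is a proper $\aleph_1$-centered poset of size $\aleph_2$ with $\aleph_2$ dense subsets which no filter meets simultaneously. Hence $\PFA_{\aleph_2}(\cc)$ is inconsistent. This answers a question of Asper\'o and Tananimit and strengthens their refutation of $\MM_{\aleph_2}(\cc)$. The poset is in fact Y-proper. We also show that their consistent axiom $\MA^{1.5}_{\aleph_2}(\mbox{stratified})$ becomes inconsistent when the models in its definition are allowed to come in two colours.
\end{abstract}

\maketitle

\section{Introduction}

A uniformization problem asks for a single function which satisfies many requirements at once, each of them on a large set. Since Shelah's work in \cite[Appendix]{PIF}, unsolvable problems of this kind have been a source of limitations on forcing axioms above $\omega_1$. In the problems considered here the function is defined on $\omega_1$, there are $\aleph_2$ requirements, and each of them is to be met on a club.

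For a set $N$ with $N\cap\omega_1\in\omega_1$, the \emph{height} of $N$ is $\delta_N=N\cap\omega_1$.

\begin{definition}
A \emph{system} is a family $\vec B=(B_{\alpha,\nu}:\alpha<\omega_2,\ \nu<\omega_1)$ of subsets of $\omega_1$.
\begin{enumerate}
\item A \emph{selector} for $\vec B$ is a function $h:\omega_1\to\omega_1$ such that, for each $\alpha<\omega_2$, the set $\{\nu<\omega_1:h(\nu)\in B_{\alpha,\nu}\}$ contains a club.
\item $\vec B$ is \emph{locally solvable} if $\bigcap_{\alpha\in x}B_{\alpha,\delta_x}\neq\emptyset$ for club many $x\in[\omega_2]^{\aleph_0}$.
\end{enumerate}
\end{definition}

Our interest in systems comes from forcing axioms. For a class $\mathcal K$ of posets, $\FA_\kappa(\mathcal K)$ says that any $\kappa$ dense subsets of a member of $\mathcal K$ are met by a single filter. Shelah \cite{Shelah} proved that if $\lambda>\omega_1$ is regular, then $\FA_\lambda$ fails for the class of posets which preserve the stationary subsets of every uncountable regular $\mu\leq\lambda$. Asper\'o and Tananimit \cite[Theorem 3.7]{AT} improved this by refuting $\MM_{\aleph_2}(\cc)$, which is $\FA_{\aleph_2}$ for the $\aleph_2$-c.c.\ posets preserving stationary subsets of $\omega_1$. Both of their proofs use posets whose properness is established only relative to a projective stationary set of models. They therefore asked about $\PFA_{\aleph_2}(\cc)$, which is $\FA_{\aleph_2}$ for the proper $\aleph_2$-c.c.\ posets.

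\begin{question}[{\cite[Question 1.8]{AT}}]
Can $\PFA_{\aleph_2}(\cc)$ hold?
\end{question}

We show that it cannot, even after both properness and the chain condition have been strengthened. A poset is \emph{$\aleph_1$-centered} if it is the union of $\aleph_1$ sets, in each of which any finitely many conditions have a common extension in the poset. This implies the $\aleph_2$-c.c. The strengthening of properness is due to Chodounsk\'y and Zapletal.

\begin{definition}[\cite{CZ}]
A poset $\bP$ is \emph{Y-proper} if for every countable $N\prec H(\theta)$ with $\bP\in N$, where $\theta$ is a large enough regular cardinal, every $p\in\bP\cap N$ has an $(N,\bP)$-generic extension $p^*$ with the following property: for each $q\leq p^*$, some filter $\mathcal F\in N$ on the Boolean completion $\RO(\bP)$ contains all $b\in\RO(\bP)\cap N$ with $q\leq b$.
\end{definition}

Y-proper posets add neither random reals nor new cofinal branches through $\omega_1$-trees \cite{CZ}. Our main result reads as follows.

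\begin{theorem}\label{main}
There is a Y-proper and $\aleph_1$-centered poset $\cP$ of size $\aleph_2$ such that $\FA_{\aleph_2}(\{\cP\})$ fails. In particular, $\PFA_{\aleph_2}(\cc)$ is false.
\end{theorem}

None of the three cardinals in the first sentence can be lowered. For the number of dense sets this is shown by models of $\PFA$, and for the number of centered pieces by models of $\MA_{\aleph_2}$. As for the size of the poset, Asper\'o and Golshani \cite{AG} proved that $\FA_\lambda$ for proper posets of size $\aleph_1$ is consistent for any prescribed $\lambda$.

The method also locates an inconsistency very close to a consistent axiom. Asper\'o and Mota \cite{AM} introduced the $\aleph_{1.5}$-c.c., which asks for conditions that are generic for finitely many models at once, and proved the consistency of the associated forcing axioms. By \cite[Theorem 1.7]{AT}, consistency survives if such conditions are required only for \emph{stratified} families of models. The resulting axiom at $\aleph_2$ is called $\MA^{1.5}_{\aleph_2}(\mbox{stratified})$. Suppose we relax the requirement once more: the models may be given two colours, and only those stratified families count in which models of equal height have equal colour. We will see that the corresponding axiom is false.

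The proof of Theorem \ref{main} has two parts. Every locally solvable system acquires a selector in an extension by a poset of the required kind, and some locally solvable system has no selector. The main point of the second part concerns antichains of stationary subsets of $\omega_1$. The height of a countable model lies in at most one of those members of the antichain which belong to the model. For this reason any partition of the antichain into two pieces can be separated, modulo clubs, by proper forcing. If $\CH$ fails, the existence of all these separations makes $\NS_{\omega_1}$ saturated. On the other hand, a selector for another locally solvable system shows that $\NS_{\omega_1}$ is not saturated.

Several ideas are borrowed. Our forcing descends from Asper\'o's poset for adding many Baumgartner clubs \cite{Asp} and from the poset in \cite[Section 4]{AT} which bounds the canonical functions. In particular, the use of order types to control the lower side conditions comes from there. The verification of Y-properness by means of large sets follows the pattern of \cite{CZ}. Treating a real-valued colouring as countably many two-valued ones is an idea of Shelah, used for colourings of ordinals of cofinality $\omega_1$ (see \cite[Theorem 3.2]{AT}). Separating antichains is related to the forcing of suprema in quotients of the power set of $\omega_1$ by Kanamori and Shelah \cite{KS}. The proofs below, however, rely only on textbook material.

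Two standard facts will be used repeatedly. We call an ordinal \emph{indecomposable} if it is of the form $\omega^\xi$ with $\xi\geq1$. The height of a countable $N\prec H(\theta)$ is indecomposable and is a limit of indecomposable ordinals. The first fact holds because indecomposable ordinals are closed under natural sums.

\begin{fact}\label{indec}
If $\tau$ is indecomposable, then a union of finitely many sets of ordinals, each of order type less than $\tau$, has order type less than $\tau$.
\end{fact}

Fix for the whole paper a sequence $\vec e=(e_\alpha:\alpha<\omega_2)$ of surjections $e_\alpha:\omega_1\to\alpha+1$. The \emph{canonical function} $g_\alpha:\omega_1\to\omega_1$ is given by $g_\alpha(\nu)=\ot(\alpha\cap e_\alpha[\nu])$.

\begin{fact}\label{canonical}
If $N\prec H(\theta)$ is countable and $\vec e\in N$, then $g_\alpha(\delta_N)=\ot(N\cap\alpha)$ for all $\alpha\in N\cap\omega_2$. Consequently:
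\begin{enumerate}
\item if $\alpha<\beta<\omega_2$, then $g_\alpha<g_\beta$ on a club;
\item for every countable $x\sub\omega_2$ there is $\nu<\omega_1$ such that $\alpha\mapsto g_\alpha(\nu)$ is one-to-one on $x$.
\end{enumerate}
\end{fact}

\begin{proof}
By elementarity, $e_\alpha[\delta_N]=N\cap(\alpha+1)$. For (1), the heights of the models containing $\vec e$, $\alpha$ and $\beta$ include a club. For (2), take $N$ with $x\sub N$ and let $\nu=\delta_N$.
\end{proof}

Section \ref{s2} contains the forcing for adding a selector. In Section \ref{s3} we find a locally solvable system without a selector and deduce Theorem \ref{main}. Section \ref{s4} deals with the two-coloured axiom.

Throughout, $\theta$ is a sufficiently large regular cardinal, and $q\leq p$ means that $q$ is stronger than $p$. For other notation see \cite{Jech}.

\section{Selectors can be added by proper $\aleph_1$-centered forcing}\label{s2}

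This section establishes the forcing half of the argument.

\begin{theorem}\label{forcing}
For every locally solvable system $\vec B$ there is a Y-proper and $\aleph_1$-centered poset $\cP$ of size $\aleph_2$ which adds a selector for $\vec B$. Moreover, if $\FA_{\aleph_2}(\{\cP\})$ holds, then $\vec B$ has a selector.
\end{theorem}

Fix a locally solvable system $\vec B$. Let $\cY$ be a family of countable subsets of $\omega_2$ which is closed under finite unions and such that every countable subset of $\omega_2$ is contained in a member of $\cY$. The poset $\cP=\cP_{\vec B,\cY}$ consists of the triples
$$p=(h^p,Y^p,I^p)$$
satisfying clauses (1)--(5) below.
\begin{enumerate}
\item $h^p\sub\omega_1\times\omega_1$ is a finite function whose domain, denoted by $d_p$, consists of indecomposable ordinals.
\item $Y^p$ is a function from $d_p$ into $\cY$.
\item If $\delta<\delta'$ are in $d_p$, then $h^p(\delta)<\delta'$ and $\ot(Y^p(\delta))<\delta'$.
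\item $I^p$ is a finite set of triples $(\alpha,\gamma,\eta)$ with $\alpha<\omega_2$ and $\gamma<\eta<\omega_1$.
\end{enumerate}
We say that $p$ \emph{protects} the pair $(\alpha,\delta)$ if
$$\delta\in d_p,\qquad \alpha\in Y^p(\delta),\qquad\text{and}\qquad h^p(\delta)\in B_{\alpha,\delta}.$$
We say that $p$ \emph{excludes} $(\alpha,\delta)$ if $\gamma<\delta\leq\eta$ for some $(\alpha,\gamma,\eta)\in I^p$.
\begin{enumerate}
\item[(5)] No pair is both protected and excluded by $p$.
\end{enumerate}

We let $q\leq p$ if $h^p\sub h^q$, $I^p\sub I^q$, and $Y^p(\delta)\sub Y^q(\delta)$ for all $\delta\in d_p$. Thus protected pairs remain protected, and excluded pairs remain excluded, in every extension. The function $h^p$ approximates the selector. Protecting $(\alpha,\delta)$ puts $\delta$ into the club on which the $\alpha$-th requirement will be met, and excluding $(\alpha,\delta)$ keeps $\delta$ out of that club.

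We put $Y^p(\delta)=\emptyset$ for $\delta\notin d_p$, and define the countable set
$$\supp(p)=\bigcup_{\delta\in d_p}Y^p(\delta)\cup\{\alpha:(\alpha,\gamma,\eta)\in I^p\text{ for some }\gamma,\eta\}.$$
If $p$ and $q$ are conditions and $h^p\cup h^q$ is a function, let
$$p\oplus q=\bigl(h^p\cup h^q,\ (Y^p(\delta)\cup Y^q(\delta):\delta\in d_p\cup d_q),\ I^p\cup I^q\bigr).$$
This triple satisfies (1), (2) and (4). It protects a pair exactly when one of $p$, $q$ does, and likewise for exclusion. If it also satisfies (3) and (5), then it is a common extension of $p$ and $q$. The same remarks apply to finitely many conditions.

\begin{lemma}\label{centered}
$\cP$ is $\aleph_1$-centered.
\end{lemma}

\begin{proof}
For $p\in\cP$, use Fact \ref{canonical} to choose $\nu_p<\omega_1$ such that $\alpha\mapsto g_\alpha(\nu_p)$ is one-to-one on $\supp(p)$. Let
$$t(p)=\bigl(h^p,\ \nu_p,\ \{(g_\alpha(\nu_p),\gamma,\eta):(\alpha,\gamma,\eta)\in I^p\}\bigr).$$
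The function $t$ takes at most $\aleph_1$ values. Suppose $t(p_0)=\dots=t(p_n)$, and let $\nu$ be the common value of the $\nu_{p_i}$. We check that $p_0\oplus\dots\oplus p_n$ is a condition. Clause (3) follows from Fact \ref{indec}.

If (5) fails, there are $i,j\leq n$ and a pair $(\alpha,\delta)$ which is protected by $p_j$ and excluded by $p_i$, say through $(\alpha,\gamma,\eta)\in I^{p_i}$. As $t(p_i)=t(p_j)$, there is $(\alpha',\gamma,\eta)\in I^{p_j}$ with $g_{\alpha'}(\nu)=g_\alpha(\nu)$. Both $\alpha$ and $\alpha'$ belong to $\supp(p_j)$, so $\alpha=\alpha'$. Then $p_j$ both protects and excludes $(\alpha,\delta)$, which is impossible.
\end{proof}

Call $N$ \emph{suitable} if it is a countable elementary submodel of $H(\theta)$ with $\vec B,\cY\in N$. A condition \emph{protects $N$} if it protects $(\alpha,\delta_N)$ for every $\alpha\in N\cap\omega_2$.

\begin{lemma}\label{top}
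If $N$ is suitable, then every $p\in\cP\cap N$ has an extension which protects $N$.
\end{lemma}

\begin{proof}
Some club witnessing the local solvability of $\vec B$ belongs to $N$, and $N\cap\omega_2$ is a member of that club. So we can pick $v\in\bigcap_{\alpha\in N\cap\omega_2}B_{\alpha,\delta_N}$. Pick also $y\in\cY$ with $N\cap\omega_2\sub y$, and let
$$p^*=(h^p\cup\{(\delta_N,v)\},\ Y^p\cup\{(\delta_N,y)\},\ I^p).$$
Since $p\in N$, the ordinals $\delta$, $h^p(\delta)$ and $\ot(Y^p(\delta))$ are below $\delta_N$ for all $\delta\in d_p$. This gives (3). Also $\eta<\delta_N$ for all $(\alpha,\gamma,\eta)\in I^p$, which gives (5).
\end{proof}

We will show that a condition protecting $N$ is $(N,\cP)$-generic. The amalgamation argument needed for this can be stated without models.

A \emph{root} is a triple $\rho=(h,J,\tau)$, where $h\sub\omega_1\times\omega_1$ is a finite function, $J$ is a finite set of triples as in (4), and $\tau<\omega_1$ is indecomposable. Let $W_\rho$ be the set of countable $w\sub\omega_2$ such that $w\cap\omega_1\in\omega_1$ and $\dom(h)\cup\tau\sub w$. For $w\in W_\rho$, let $\cP(\rho,w)$ be the set of $r\in\cP$ such that:
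\begin{enumerate}
\item[(a)] $h^r\restr\delta_w=h$;
\item[(b)] $\bigcup_{\delta\in\dom(h)}Y^r(\delta)$ has order type less than $\tau$;
\item[(c)] $J\sub I^r$, and every $(\alpha,\gamma,\eta)\in I^r$ with $\alpha,\gamma\in w$ belongs to $J$.
\end{enumerate}
If $w\sub w'$ are in $W_\rho$, then $\cP(\rho,w')\sub\cP(\rho,w)$. A set $A\sub\cP$ is \emph{$\rho$-large} if it meets $\cP(\rho,w)$ for every $w\in W_\rho$.

\begin{lemma}\label{amalg}
Let $\rho=(h,J,\tau)$ be a root, let $A$ be $\rho$-large, and let $w_0\in W_\rho$. There are a countable $A_0\sub A\cap\cP(\rho,w_0)$ and a set $w\in W_\rho$ including $w_0$ such that for every $q\in\cP(\rho,w)$ there is $r\in A_0$ for which $q\oplus r$ is a condition.
\end{lemma}

\begin{proof}
Say that $w\in W_\rho$ \emph{absorbs} a condition $r$ if
\begin{itemize}
\item $\supp(r)\sub w$,
\item $\delta$, $h^r(\delta)$ and $\ot(Y^r(\delta))$ are below $\delta_w$ for all $\delta\in d_r$, and
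\item $\eta<\delta_w$ for all $(\alpha,\gamma,\eta)\in I^r$.
\end{itemize}
Starting from $w_0$, choose recursively a $\sub$-increasing sequence $(w_\xi:\xi<\omega_1)$ in $W_\rho$ and conditions $r_\xi\in A\cap\cP(\rho,w_\xi)$ such that $w_{\xi+1}$ absorbs $r_\xi$. Let
$$a_\xi=\{\alpha:(\alpha,\gamma,\eta)\in I^{r_\xi}\setminus J\text{ for some }\gamma<\delta_{w_0}\text{ and some }\eta\}.$$
By (c) and absorption, $a_\xi\sub w_{\xi+1}\setminus w_\xi$. So the finite sets $a_\xi$ are pairwise disjoint. Write $a_\xi(k)$ for the $k$-th element of $a_\xi$.

Every one-to-one $\omega_1$-sequence of ordinals has a strictly increasing subsequence of length $\omega_1$. Applying this finitely many times, we find $n<\omega$ and a strictly increasing sequence $(\xi_i:i<\omega_1)$ such that every $a_{\xi_i}$ has size $n$ and, for each $k<n$, the map $i\mapsto a_{\xi_i}(k)$ is strictly increasing. Let
$$A_0=\{r_{\xi_i}:i<\tau\}\qquad\text{and}\qquad w=w_{\xi_\tau}.$$
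Note that $w$ absorbs every member of $A_0$.

Let $q\in\cP(\rho,w)$ and $Z=\bigcup_{\delta\in\dom(h)}Y^q(\delta)$. For each $k<n$, the set $\{i<\tau:a_{\xi_i}(k)\in Z\}$ has order type at most $\ot(Z)<\tau$. By Fact \ref{indec} these $n$ sets do not cover $\tau$. Fix $i<\tau$ with $a_{\xi_i}\cap Z=\emptyset$, and let $r=r_{\xi_i}$. We show that $q\oplus r$ is a condition.

We have $h^q\restr\delta_w=h=h^r\restr\delta_{w_0}$ and $d_r\sub\delta_w$. Hence $h^q\cup h^r$ is a function, and its domain consists of three consecutive blocks:
$$\dom(h)\sub\delta_{w_0},\quad d_r\setminus\dom(h)\sub[\delta_{w_0},\delta_w),\quad d_q\setminus\dom(h)\sub[\delta_w,\omega_1).$$

For (3), let $\delta<\delta'$ be in $d_q\cup d_r$. By Fact \ref{indec} it is enough to show that if $s\in\{q,r\}$ and $\delta\in d_s$, then $h^s(\delta)<\delta'$ and $\ot(Y^s(\delta))<\delta'$. This is clear if $\delta'\in d_s$, so assume $\delta'\notin d_s$. If $s=r$, then $\delta'\geq\delta_w$, and we are done since $w$ absorbs $r$. If $s=q$, then $\delta'$ is in the second block and $\delta$ is in the first. In this case $h^q(\delta)=h^r(\delta)<\delta'$ and $\ot(Y^q(\delta))<\tau\leq\delta_{w_0}\leq\delta'$.

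For (5), suppose first that $r$ protects $(\alpha,\delta)$ and that $q$ excludes it through $(\alpha,\gamma,\eta)\in I^q$. Then $\alpha\in\supp(r)\sub w$ and $\gamma<\delta<\delta_w$. By (c) for $q$ we get $(\alpha,\gamma,\eta)\in J\sub I^r$, contradicting (5) for $r$.

Suppose next that $q$ protects $(\alpha,\delta)$ and that $r$ excludes it through $(\alpha,\gamma,\eta)\in I^r$. Then $\delta\leq\eta<\delta_w$, so $\delta\in\dom(h)$. It follows that $\alpha\in Z$ and $\gamma<\delta<\delta_{w_0}$. Also $(\alpha,\gamma,\eta)\notin J$, since $J\sub I^q$ and $q$ satisfies (5). Therefore $\alpha\in a_{\xi_i}\cap Z$, contradicting the choice of $i$.
\end{proof}

\begin{corollary}\label{intersection}
The intersection of two open $\rho$-large sets is $\rho$-large.
\end{corollary}

\begin{proof}
Let $A$ and $A'$ be open and $\rho$-large, and let $w_0\in W_\rho$. Apply Lemma \ref{amalg} to $A$ and $w_0$ to get $A_0$ and $w$. Choose $q\in A'\cap\cP(\rho,w)$, and then $r\in A_0$ such that $q\oplus r\in\cP$. By openness, $q\oplus r\in A\cap A'$. Both $q$ and $r$ are in $\cP(\rho,w_0)$. Hence so is $q\oplus r$, using Fact \ref{indec} for (b).
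\end{proof}

\begin{lemma}\label{root}
Suppose $N$ is suitable and $q$ protects $N$. There is a root $\rho\in N$ such that $q\in\cP(\rho,w)$ for all $w\in W_\rho\cap N$, and such that every $A\sub\cP$ with $q\in A\in N$ is $\rho$-large.
\end{lemma}

\begin{proof}
Let $h=h^q\restr\delta_N$ and $J=I^q\cap N$. Since $\delta_N\in d_q$, clause (3) gives $h\in N$. By (3) and Fact \ref{indec}, the order type of $\bigcup_{\delta\in\dom(h)}Y^q(\delta)$ is less than $\delta_N$. Let $\tau<\delta_N$ be an indecomposable ordinal above this order type. Then $\rho=(h,J,\tau)\in N$ and $N\cap\omega_2\in W_\rho$.

We claim that $q\in\cP(\rho,N\cap\omega_2)$. Only (c) needs checking. Let $(\alpha,\gamma,\eta)\in I^q$ with $\alpha,\gamma\in N$. Since $q$ protects $(\alpha,\delta_N)$, it does not exclude this pair. So $\eta<\delta_N$, and $(\alpha,\gamma,\eta)\in J$.

Every $w\in W_\rho\cap N$ is a subset of $N\cap\omega_2$, and so $q\in\cP(\rho,w)$. Finally, if $A\in N$ is not $\rho$-large, then by elementarity $A\cap\cP(\rho,w)=\emptyset$ for some $w\in W_\rho\cap N$. Hence $q\notin A$.
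\end{proof}

\begin{lemma}\label{proper}
If $N$ is suitable and $p^*$ protects $N$, then $p^*$ is $(N,\cP)$-generic. Moreover, $\cP$ is Y-proper.
\end{lemma}

\begin{proof}
Let $D\in N$ be open and dense, and let $q\leq p^*$ be in $D$. Then $q$ protects $N$. Let $\rho\in N$ be given for $q$ by Lemma \ref{root}, so that $D$ is $\rho$-large. By elementarity there are $A_0,w\in N$ satisfying the conclusion of Lemma \ref{amalg} for $D$ and some $w_0\in W_\rho\cap N$. As $q\in\cP(\rho,w)$, some $r\in A_0$ is compatible with $q$. Since $A_0$ is countable, $r\in D\cap N$. This proves that $p^*$ is $(N,\cP)$-generic.

Now let $q\leq p^*$ be arbitrary, and let $\rho\in N$ again be given by Lemma \ref{root}. For $b\in\RO(\cP)$, let $A_b$ be the open set of conditions whose canonical image in $\RO(\cP)$ is below $b$. Put
$$\mathcal F=\{b\in\RO(\cP):A_b\text{ is $\rho$-large}\}.$$
Then $\mathcal F\in N$. If $b\in N$ and $q\in A_b$, then $b\in\mathcal F$ by Lemma \ref{root}. In particular $1\in\mathcal F$. Clearly $0\notin\mathcal F$ and $\mathcal F$ is closed upwards. Since $A_{b\wedge b'}=A_b\cap A_{b'}$, Corollary \ref{intersection} shows that $\mathcal F$ is a filter.

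Together with Lemma \ref{top}, this verifies the definition of Y-properness for suitable models. An arbitrary countable $N\prec H(\theta)$ with $\cP\in N$ contains, by elementarity, some pair $(\vec B',\cY')$ satisfying our standing assumptions with $\cP=\cP_{\vec B',\cY'}$. The argument then applies to this pair.
\end{proof}

It remains to read off the selector. For $\alpha<\omega_2$ and $0<\delta<\omega_1$, let
\begin{align*}
D_{\alpha,\delta}&=\{p\in\cP:p\text{ protects or excludes }(\alpha,\delta)\},\\
E_{\alpha,\delta}&=\{p\in\cP:p\text{ protects }(\alpha,\delta')\text{ for some }\delta'>\delta\}.
\end{align*}

\begin{lemma}\label{density}
The sets $D_{\alpha,\delta}$ and $E_{\alpha,\delta}$ are dense.
\end{lemma}

\begin{proof}
Suppose $p$ does not protect $(\alpha,\delta)$, and let $\gamma=\max((d_p\cap\delta)\cup\{0\})$. The interval $(\gamma,\delta]$ contains no member of $d_p$ other than possibly $\delta$. So adding $(\alpha,\gamma,\delta)$ to $I^p$ yields a condition, and this condition excludes $(\alpha,\delta)$. For $E_{\alpha,\delta}$, apply Lemma \ref{top} to a suitable model containing $\alpha$, $\delta$ and the given condition.
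\end{proof}

\begin{lemma}\label{selector}
If a filter $G\sub\cP$ meets all the sets $D_{\alpha,\delta}$ and $E_{\alpha,\delta}$, then every $h:\omega_1\to\omega_1$ extending $\bigcup_{p\in G}h^p$ is a selector for $\vec B$.
\end{lemma}

\begin{proof}
Fix $\alpha<\omega_2$, and let $C_\alpha$ be the set of $\delta$ such that some member of $G$ protects $(\alpha,\delta)$. Then $C_\alpha$ is unbounded in $\omega_1$, and $h(\delta)\in B_{\alpha,\delta}$ for all $\delta\in C_\alpha$. Suppose $0<\delta<\omega_1$ and $\delta\notin C_\alpha$. Some $p\in G$ excludes $(\alpha,\delta)$, say through $(\alpha,\gamma,\eta)$. Every member of $G$ is compatible with $p$, so $C_\alpha\cap(\gamma,\eta]=\emptyset$ by (5). Thus $\delta$ is not a limit point of $C_\alpha$. This shows that $C_\alpha$ is a club.
\end{proof}

To finish the proof of Theorem \ref{forcing}, let $\cY$ be the family of finite unions of sets $e_\alpha[\nu]$, for $\alpha<\omega_2$ and $\nu<\omega_1$. This family satisfies our assumptions and has size $\aleph_2$, so $|\cP|=\aleph_2$. By Lemmas \ref{centered} and \ref{proper}, $\cP$ is $\aleph_1$-centered and Y-proper, and in particular it preserves cardinals. Lemma \ref{selector} involves only $\aleph_2$ dense sets. It therefore applies both to a generic filter and to a filter provided by $\FA_{\aleph_2}(\{\cP\})$.\qed

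\medskip

Local solvability is exactly the right hypothesis.

\begin{corollary}
The following are equivalent for a system $\vec B$.
\begin{enumerate}
\item $\vec B$ is locally solvable.
\item Some Y-proper $\aleph_1$-centered poset of size $\aleph_2$ forces that $\vec B$ has a selector.
\item Some proper poset forces that $\vec B$ has a selector.
\end{enumerate}
\end{corollary}

\begin{proof}
We only have to derive (1) from (3). Let $\bP$ be proper, and let $\dot h$ and $(\dot C_\alpha:\alpha<\omega_2)$ name a selector and clubs witnessing that it is one. Let $N\prec H(\theta)$ be countable and contain these objects. Take an $(N,\bP)$-generic condition which forces $\dot h(\delta_N)=v$ for some $v$. This condition forces $\delta_N\in\dot C_\alpha$ for every $\alpha\in N\cap\omega_2$, so $v\in\bigcap_{\alpha\in N\cap\omega_2}B_{\alpha,\delta_N}$. The sets $N\cap\omega_2$ obtained in this way include a club.
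\end{proof}

\section{$\PFA_{\aleph_2}(\cc)$ is false}\label{s3}

In view of Theorem \ref{forcing}, the following result of $\ZFC$ will give Theorem \ref{main}.

\begin{theorem}\label{noselector}
There is a locally solvable system which has no selector.
\end{theorem}

To verify that a system $\vec B$ is locally solvable, it suffices to find a member of $\bigcap_{\alpha\in N\cap\omega_2}B_{\alpha,\delta_N}$ for every countable $N\prec H(\theta)$ containing some fixed parameter. We call such an ordinal a \emph{solution at $N$}.

We start with two kinds of systems. The \emph{bounding system} $\vec B^{\mathrm{bd}}$ is given by
$$B^{\mathrm{bd}}_{\alpha,\nu}=\{v<\omega_1:g_\alpha(\nu)<v\}.$$
It has a selector if and only if weak Chang's Conjecture fails.

By an \emph{antichain} we mean in this section a sequence $\vec S=(S_\alpha:\alpha<\omega_2)$ of stationary subsets of $\omega_1$ such that $S_\alpha\cap S_\beta$ is nonstationary whenever $\alpha\neq\beta$. Thus $\NS_{\omega_1}$ is saturated exactly when there is no antichain. Given an antichain $\vec S$ and $F:\omega_2\to2$, the \emph{separation system} $\vec B^{\vec S,F}$ is given by
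$$B^{\vec S,F}_{\alpha,\nu}=\begin{cases}\{F(\alpha)\}&\text{if }\nu\in S_\alpha,\\ \{0,1\}&\text{otherwise.}\end{cases}$$

\begin{lemma}\label{local}
Let $N\prec H(\theta)$ be countable.
\begin{enumerate}
\item If $\vec e\in N$, then every countable $v\geq\ot(N\cap\omega_2)$ is a solution of $\vec B^{\mathrm{bd}}$ at $N$.
\item If $\vec S\in N$ is an antichain and $F:\omega_2\to2$, then $0$ or $1$ is a solution of $\vec B^{\vec S,F}$ at $N$.
\end{enumerate}
Hence the bounding system and all separation systems are locally solvable.
\end{lemma}

\begin{proof}
For (1), Fact \ref{canonical} gives $g_\alpha(\delta_N)=\ot(N\cap\alpha)<\ot(N\cap\omega_2)$ for all $\alpha\in N\cap\omega_2$.

For (2), let $\alpha\neq\beta$ be in $N\cap\omega_2$. Some club in $N$ is disjoint from $S_\alpha\cap S_\beta$, so $\delta_N\notin S_\alpha\cap S_\beta$. Thus there is at most one $\alpha\in N\cap\omega_2$ with $\delta_N\in S_\alpha$. If there is one, then $F(\alpha)$ is a solution at $N$. Otherwise $0$ is.
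\end{proof}

The next lemma is classical; we include the short argument.

\begin{lemma}\label{nonsat}
If $\vec B^{\mathrm{bd}}$ has a selector, then $\NS_{\omega_1}$ is not saturated.
\end{lemma}

\begin{proof}
Let $f$ be a selector, and choose injections $\pi_\nu:f(\nu)\to\omega$ for $\nu<\omega_1$. For $\alpha<\omega_2$ and $n<\omega$, let
$$S_{\alpha,n}=\{\nu<\omega_1:g_\alpha(\nu)<f(\nu)\text{ and }\pi_\nu(g_\alpha(\nu))=n\}.$$
For each $\alpha$ the set $\bigcup_nS_{\alpha,n}$ contains a club. So there is a single $n$ such that $S_{\alpha,n}$ is stationary for $\aleph_2$ many $\alpha$. If $\alpha\neq\beta$, then $g_\alpha$ and $g_\beta$ agree on $S_{\alpha,n}\cap S_{\beta,n}$. This set is therefore nonstationary by Fact \ref{canonical}.
\end{proof}

\begin{lemma}\label{sat}
If $\CH$ fails and every separation system has a selector, then $\NS_{\omega_1}$ is saturated.
\end{lemma}

\begin{proof}
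Suppose $\vec S$ is an antichain, and let $(x_\alpha:\alpha<\omega_2)$ be distinct members of ${}^\omega2$. For $n<\omega$ put $F_n(\alpha)=x_\alpha(n)$, and let $h_n$ be a selector for $\vec B^{\vec S,F_n}$. Choose clubs $C_{\alpha,n}$ such that $h_n(\nu)=x_\alpha(n)$ for all $\nu\in C_{\alpha,n}\cap S_\alpha$. For each $\alpha<\omega_2$ pick $\nu_\alpha\in S_\alpha\cap\bigcap_nC_{\alpha,n}$. Then
$$x_\alpha=(h_n(\nu_\alpha):n<\omega).$$
Hence $\alpha\mapsto\nu_\alpha$ is an injection from $\omega_2$ into $\omega_1$, which is absurd.
\end{proof}

\begin{corollary}\label{notCH}
If $\CH$ fails, then either the bounding system or some separation system has no selector.
\end{corollary}

This already refutes $\PFA_{\aleph_2}(\cc)$, since that axiom, applied to Cohen forcing, makes $\CH$ fail. To obtain Theorem \ref{noselector} in full we treat the remaining case by the argument behind the weak diamond of Devlin and Shelah \cite{DS}; see also \cite[Appendix]{PIF}.

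\begin{lemma}\label{CH}
If $\CH$ holds, then some locally solvable system has no selector.
\end{lemma}

\begin{proof}
Assume $\CH$, and suppose that every locally solvable system has a selector. Let $(s_v:v<\omega_1)$ list all countable partial functions from ${}^{<\omega_1}2$ to ${}^{<\omega_1}2$. Let $\vec b=(b_\alpha:\alpha<\omega_2)$ be a sequence of distinct members of ${}^{\omega_1}2$.

We define clubs $C^n_\alpha\sub\omega_1$ by recursion on $n<\omega$, starting with $C^0_\alpha=\omega_1$. Given $(C^n_\alpha:\alpha<\omega_2)$, let $B^n_{\alpha,\nu}$ be the set of $v<\omega_1$ such that $b_\alpha\restr\nu\in\dom(s_v)$ and
$$s_v(b_\alpha\restr\nu)=b_\alpha\restr\min(C^n_\alpha\setminus(\nu+1)).$$
If $N\prec H(\theta)$ is countable and $\vec b\in N$, then the sequences $b_\alpha\restr\delta_N$, for $\alpha\in N\cap\omega_2$, are distinct. So one countable function takes the required value at each of them, and $\vec B^n$ has a solution at $N$. Thus $\vec B^n$ is locally solvable. Let $h_n$ be a selector for it, and choose clubs $C^{n+1}_\alpha\sub C^n_\alpha$ such that $h_n(\nu)\in B^n_{\alpha,\nu}$ for all $\nu\in C^{n+1}_\alpha$.

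Let $C_\alpha=\bigcap_nC^n_\alpha$. By $\CH$ there are $\alpha\neq\beta$ with $b_\alpha\restr\min(C_\alpha)=b_\beta\restr\min(C_\beta)$. The set
$$T=\{\nu\in C_\alpha\cap C_\beta:b_\alpha\restr\nu=b_\beta\restr\nu\}$$
is then nonempty and closed. It is bounded because $b_\alpha\neq b_\beta$. Let $\nu=\max(T)$. Applying $s_{h_n(\nu)}$ to $b_\alpha\restr\nu=b_\beta\restr\nu$ gives
$$b_\alpha\restr\min(C^n_\alpha\setminus(\nu+1))=b_\beta\restr\min(C^n_\beta\setminus(\nu+1))$$
for every $n$. Let $\nu_n$ be the common length of these two sequences. Then $\nu<\nu_0\leq\nu_1\leq\cdots$, and $\nu_n\in C^m_\alpha\cap C^m_\beta$ whenever $m\leq n$. Hence $\sup_n\nu_n\in T$, contradicting the choice of $\nu$.
\end{proof}

Lemma \ref{local}, Corollary \ref{notCH} and Lemma \ref{CH} prove Theorem \ref{noselector}. The poset which Theorem \ref{forcing} associates to a system as in Theorem \ref{noselector} witnesses Theorem \ref{main}.\qed

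\medskip

In particular, the direct analogue of Martin's Axiom for these posets puts a bound on the continuum.

\begin{corollary}\label{continuum}
Let $\mathcal K$ be the class of proper $\aleph_1$-centered posets of size at most $\aleph_2$. If $\FA_\kappa(\mathcal K)$ holds for every $\kappa<2^{\aleph_0}$, then $2^{\aleph_0}\leq\aleph_2$.
\end{corollary}

\begin{remark}
Asper\'o and Golshani \cite{AG} ask whether $\FA_{\aleph_1}$ for proper $\aleph_2$-c.c.\ posets is compatible with $2^{\aleph_0}>\aleph_2$. By Corollary \ref{continuum}, their theorem on posets of size $\aleph_1$, which handles any number of dense sets below the continuum, does not extend to this class. Their question itself concerns only $\aleph_1$ dense sets and is not settled here.
\end{remark}

\section{$\MA^{1.5}_{\aleph_2}(\mbox{stratified})$ with two colours is false}\label{s4}

We now compare our posets with those covered by the consistent axiom of \cite{AT}. As in that paper, a family $\cN$ of countable elementary submodels of $H(\theta)$ is \emph{stratified} if $\ot(N\cap\omega_2)<\delta_{N'}$ whenever $N,N'\in\cN$ and $\delta_N<\delta_{N'}$.

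\begin{definition}\label{colours}
For $1\leq k<\omega$, let $\mathcal K_k$ be the class of posets $\bP$ such that for every large enough regular $\theta$ there are a club $E\sub[H(\theta)]^{\aleph_0}$ and a colouring $c:E\to k$ with the following property. Suppose that
\begin{enumerate}
\item $\cN\sub E$ is finite and stratified,
\item $c(N)=c(N')$ for all $N,N'\in\cN$ of the same height, and
\item $p\in\bP\cap N_0$ for some $N_0\in\cN$ of least height.
\end{enumerate}
Then some extension of $p$ is $(N,\bP)$-generic for all $N\in\cN$.
\end{definition}

For $k=1$ clause (2) is vacuous. So $\FA_{\aleph_2}(\mathcal K_1)$ is $\MA^{1.5}_{\aleph_2}(\mbox{stratified})$, which is consistent by \cite[Theorem 1.7]{AT}. One more colour is too many.

\begin{theorem}\label{two}
$\FA_{\aleph_2}(\mathcal K_2)$ is false. In fact, $\FA_{\aleph_2}(\{\bP\})$ fails for some Y-proper and $\aleph_1$-centered $\bP\in\mathcal K_2$.
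\end{theorem}

In this section $\cY$ is the family of all countable subsets of $\omega_2$. All the lemmas of Section \ref{s2} apply to this choice; only the bound on the size of the poset is lost.

\begin{lemma}\label{many}
Let $\vec B$ be locally solvable, let $\cN$ be a finite stratified family of suitable models, and let $\Delta=\{\delta_N:N\in\cN\}$. Suppose that $(v_\delta:\delta\in\Delta)$ is such that
\begin{itemize}
\item $v_{\delta_N}$ is a solution of $\vec B$ at $N$ for every $N\in\cN$, and
\item $v_\delta<\delta'$ whenever $\delta<\delta'$ are in $\Delta$.
\end{itemize}
If $N_0\in\cN$ has least height, then every $p\in\cP_{\vec B,\cY}\cap N_0$ has an extension which is $(N,\cP_{\vec B,\cY})$-generic for all $N\in\cN$.
\end{lemma}

\begin{proof}
For $\delta\in\Delta$ let $y_\delta=\bigcup\{N\cap\omega_2:N\in\cN,\ \delta_N=\delta\}$, and put
$$p^*=(h^p\cup\{(\delta,v_\delta):\delta\in\Delta\},\ Y^p\cup\{(\delta,y_\delta):\delta\in\Delta\},\ I^p).$$
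For $\delta\in d_p$, the ordinals $\delta$, $h^p(\delta)$ and $\ot(Y^p(\delta))$ are below $\delta_{N_0}=\min(\Delta)$. For $\delta<\delta'$ in $\Delta$, we have $v_\delta<\delta'$ by assumption, and $\ot(y_\delta)<\delta'$ by stratification and Fact \ref{indec}. So $p^*$ satisfies clause (3) in the definition of a condition. It satisfies clause (5) because $\eta<\min(\Delta)$ for all $(\alpha,\gamma,\eta)\in I^p$. Thus $p^*$ is a condition extending $p$. It protects every member of $\cN$, and Lemma \ref{proper} applies.
\end{proof}

\begin{lemma}\label{classes}
If $\vec B$ is the bounding system, then $\cP_{\vec B,\cY}\in\mathcal K_1$. If $\vec B$ is a separation system, then $\cP_{\vec B,\cY}\in\mathcal K_2$.
\end{lemma}

\begin{proof}
In the first case, let $E$ be the club of suitable models containing $\vec e$. Given a finite stratified $\cN\sub E$, apply Lemma \ref{many} with
$$v_\delta=\max\{\ot(N\cap\omega_2):N\in\cN,\ \delta_N=\delta\}.$$
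Its two hypotheses hold by Lemma \ref{local}(1) and by stratification, respectively.

In the second case, say $\vec B=\vec B^{\vec S,F}$, let $E$ be the club of suitable models containing $\vec S$. For $N\in E$, let $c(N)\in\{0,1\}$ be a solution at $N$, as given by Lemma \ref{local}(2). Given $\cN$ as in Definition \ref{colours}, apply Lemma \ref{many} with $v_\delta$ the common colour of the members of $\cN$ of height $\delta$.
\end{proof}

We can now prove Theorem \ref{two}. If $\CH$ holds, let $\bP$ be Cohen forcing. Then $\FA_{\aleph_2}(\{\bP\})$ fails. Since $\bP$ is countable, it is $\aleph_1$-centered and Y-proper, and it belongs to $\mathcal K_1\sub\mathcal K_2$.

If $\CH$ fails, use Corollary \ref{notCH} to find a system $\vec B$ with no selector which is either the bounding system or a separation system. Let $\bP=\cP_{\vec B,\cY}$. This poset is $\aleph_1$-centered and Y-proper by Lemmas \ref{centered} and \ref{proper}, and it is in $\mathcal K_2$ by Lemma \ref{classes}. By Lemmas \ref{density} and \ref{selector}, $\FA_{\aleph_2}(\{\bP\})$ fails.\qed

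\medskip

Our arguments leave open whether Y-properness can be replaced by other familiar strengthenings of properness.

\begin{question}
Is $\FA_{\aleph_2}$ consistent for the class of strongly proper posets with the $\aleph_2$-c.c.? Is it consistent for the class of $\omega$-proper posets with the $\aleph_2$-c.c.?
\end{question}

\end{document}
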